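\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Smooth convexity preserving subdivision]{Convexity preserving interpolatory subdivision schemes of arbitrary smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct local, stationary, interpolatory subdivision schemes that preserve convexity and produce limits of any prescribed finite smoothness from all strictly convex data. An explicit rational six-point rule already has $\cC^2$ limits, which settles an existence problem for which Kuijt and van Damme had given numerical evidence. More generally, for every $N\geq3$ we obtain a convexity preserving $2N$-point scheme with the H\"older regularity and the approximation order of the $2N$-point Deslauriers--Dubuc scheme. We prove the same for monotone data. A geometric version refines every strictly convex polygon to a regular curve of that smoothness with positive curvature.
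\end{abstract}

\maketitle

\noindent\textbf{Keywords.} nonlinear subdivision, interpolation, convexity preservation, monotonicity preservation, smoothness, approximation order.

\smallskip
\noindent\textbf{MSC.} 41A05, 41A29, 65D05, 65D17.

\section{Introduction}

Interpolatory subdivision builds a curve through given points by repeatedly inserting a new point between every two neighbours. In design applications the result should be smooth, and it should have no oscillations that are absent from the data. Each requirement is easy to meet alone. This paper is about meeting both.

We work with binary, stationary, \emph{$2N$-point} schemes $f^{k+1}=Sf^k$, where
\[
(Sf)_{2i}=f_i,\qquad (Sf)_{2i+1}=\Psi(f_{i-N+1},\dots,f_{i+N}),\qquad i\in\Z,
\]
and $\Psi$ does not depend on $i$ or $k$. The scheme \emph{converges} for $f^0$ if there is a continuous function $F=S^\infty f^0$ with $F(2^{-k}i)=f^k_i$ for all $i,k$. The data need not be bounded, and H\"older regularity is understood on compact intervals.

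\begin{defi}
For $r\in\{1,2\}$ and a real sequence $f$, let
\[
s_i=f_{i+1}-f_i\quad(r=1),\qquad s_i=f_{i-1}-2f_i+f_{i+1}\quad(r=2).
\]
We call $f$ \emph{strictly $r$-monotone} if $s_i>0$ for all $i$. This means strictly increasing if $r=1$ and strictly convex if $r=2$. A scheme \emph{preserves} this property if $Sf$ has it whenever $f$ does.
\end{defi}

The linear Deslauriers--Dubuc schemes \cite{DD} become as smooth as desired when $N$ grows. However, smooth linear interpolatory schemes preserve convexity only under restrictions on the data \cite{Cai,DKLD,Ku}. Nonlinear schemes without such restrictions go back to \cite{DLL,LU}. The best known is the four-point harmonic mean scheme \cite{ADLT,FM,KD98}. It is $\cC^1$ for strictly convex data, with a H\"older exponent that depends on the data \cite{Yu}. For monotone data, $\cC^1$ schemes are analysed in \cite{FBCR,KD99}.

In 1998 Kuijt and van Damme \cite{KDC2} (see also \cite{Ku}) proposed rational six-point schemes, for convex and for monotone data, that were designed to be $\cC^2$. They could validate the smoothness only numerically. Later proofs of second order smoothness give up interpolation \cite{YY}, refine tangents together with the points \cite{DW}, or assume sufficiently dense data \cite{Ug}. For convexity preserving schemes acting on the vertices of a polygon, tangent continuity is proved in \cite{AR} and observed in \cite{MDL}. To our knowledge it has remained open whether a local interpolatory scheme acting on point values can preserve convexity and be $\cC^2$ for all strictly convex data. We know of no such result for higher smoothness, even with tangent data.

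We answer the question for every order of smoothness. An explicit rational six-point scheme preserves strict convexity, and its limits are $\cC^{2.83}$ (Theorem \ref{thm:six}). Under the usual invariance assumptions, four points cannot give a continuous positive second derivative (Proposition \ref{prop:four}). For $r=1,2$ and every $N\geq r+1$, there is a $2N$-point scheme that preserves strict $r$-monotonicity and has the regularity and the approximation order of the $2N$-point Deslauriers--Dubuc scheme (Theorems \ref{thm:main} and \ref{thm:approx}). The same regularity is reached by a similarity invariant scheme for convex polygons (Theorem \ref{thm:poly}). We make no claim about the particular rules of \cite{KDC2}.

As in \cite{FBCR,KD99,Ku}, we study the ratios $s_{i+1}/s_i$. We use two devices found in \cite{DLU}. One is a contraction of the ratios over two refinement steps, obtained there for ratios close to $1$. The other is to replace a level-dependent coefficient by one computed from the data. Here the contraction holds for all ratios and survives perturbations. The coefficient governs the passage from a shape preserving rule to a linear rule of high order. It varies so slowly that it can be frozen, as in the theory of slowly varying linear systems \cite{De}.

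Section \ref{sec:lin} contains the facts we need about linear schemes, and the nonlinear schemes are defined in section \ref{sec:def}. Shape preservation is proved in section \ref{sec:shape} and smoothness in section \ref{sec:smooth}. Section \ref{sec:approx} deals with stability and approximation order, and section \ref{sec:poly} with polygons. Section \ref{sec:concl} collects some conclusions. The linearizations are computed in the Appendix.

\section{Linear interpolatory schemes and their convex combinations}\label{sec:lin}

We write $\nm{\cdot}$ for the supremum norm and the induced operator norm, and $\nabla f_i=f_{i+1}-f_i$. A prime marks a quantity after one refinement step. The sequence $s'$ is formed from the refined data and multiplied by $2^r$. Likewise, $s^k$ is formed from $f^k$ and multiplied by $2^{rk}$.

Let $T_N$ be the $2N$-point Deslauriers--Dubuc scheme. The following facts can be found in \cite{Da,DD,Dy}. The limits of $T_N$ are $\sum_i f_i\Phi_N(x-i)$, where $\Phi_N$ has compact support. The scheme reproduces polynomials of degree $2N-1$ and has approximation order $2N$. The exponents
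\[
\nu_N=\sup\{\gamma:\Phi_N\in\cC^\gamma\}
\]
satisfy $\nu_2=2$, $\nu_3=2.830\ldots$ and $\nu_N>2$ for $N\geq3$, and they grow linearly with $N$. At $z=e^{\imath\xi}$ the symbol of $T_N$ equals $2p_N(y)$, where $y=\sin^2(\xi/2)$,
\[
p_N(y)=(1-y)^N\sum_{j=0}^{N-1}\binom{N-1+j}{j}y^j,\qquad p_N(y)+p_N(1-y)=1 .
\]
Comparing zeros and leading coefficients gives
\begin{equation}\label{eq:pN}
p_{N+1}(y)-p_N(y)=\binom{2N-1}{N}y^N(1-y)^N(1-2y).
\end{equation}

If the symbol of a linear scheme $T$ is divisible by $(1+z)^j$, then $\nabla^jT=T^{[j]}\nabla^j$. Up to a power of $z$, the symbol of $T^{[j]}$ is the quotient. For $N\geq r+1$ and $\vt\in[0,1]$ we set
\[
T_{r,\vt}=(1-\vt)T_{r+1}+\vt T_N .
\]
Let $L_{r,\vt}$ be the operator with $\nabla s'=L_{r,\vt}\nabla s$ when $f'=T_{r,\vt}f$. Up to an index shift, it is $2^rT_{r,\vt}^{[r+1]}$.

\begin{lem}\label{lem:lin}
Let $r\in\{1,2\}$ and $N\geq r+1$. There is a constant $C$ such that $\nm{L_{r,\vt}^k}\leq C(3/4)^k$ for all $k\geq0$ and $\vt\in[0,1]$.
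\end{lem}

\begin{proof}
Put $n=r+1$ and $T=T_{r,\vt}$. The symbol of $T$ is $2(1-y)^nh(y)$, with a polynomial $h\geq0$ on $[0,1]$. For $0\leq y\leq\frac12$, the bounds $p_n,p_N\leq1$ and \eqref{eq:pN} give
\[
h(y)+h(1-y)\leq(1-y)^{-n}+\sum_{j=0}^{n-1}\binom{n-1+j}{j}(1-y)^j .
\]
The right-hand side is convex. Its values at $y=0,\frac12$ are $4,6$ for $n=2$, and $11,12$ for $n=3$. Hence $h(y)+h(1-y)\leq3\cdot2^{n-1}$ on $[0,1]$. The symbol of $T^{[2n]}$ has modulus $M(\xi)=2\cdot4^{-n}h(y)$, so
\[
\tfrac12\big(M(\xi)+M(\xi+\pi)\big)\leq\mu:=3\cdot2^{-n-1}.
\]
Let $I_k$ be the mean of $\prod_{j<k}M(2^j\xi)$ over a period. The substitution $\xi\mapsto\xi+\pi$ changes only the first factor, so $I_k\leq\mu I_{k-1}$. Each coefficient of the mask of $(T^{[2n]})^k$ has modulus at most $I_k\leq\mu^k$. The number of coefficients that enter one output value is bounded independently of $k$. Thus $\nm{(T^{[2n]})^k}\leq C\mu^k$.

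For $n\leq j<2n$, both the even and the odd coefficients of $T^{[j]}$ sum to $2^{-j}$. Therefore $\nm{T^{[j]}x}\leq2^{-j}\nm{x}+C\nm{\nabla x}$, and
\[
\nm{(T^{[j]})^{k+1}}\leq2^{-j}\nm{(T^{[j]})^k}+C\nm{(T^{[j+1]})^k}.
\]
Since $2^{-j}<\mu$, descending induction on $j$ yields $\nm{(T^{[n]})^k}\leq C\mu^k$. All constants are independent of $\vt$, and $2^r\mu=3/4$.
\end{proof}

\section{A family of nonlinear stationary schemes}\label{sec:def}

For strictly $r$-monotone data we define
\[
u_i=\log\frac{s_{i+1}}{s_i},\qquad q_i=\tanh\frac{u_i}{2}=\frac{s_{i+1}-s_i}{s_{i+1}+s_i}\in(-1,1).
\]
If $r=2$, any insertion rule can be written as $f'_{2i+1}=\frac12(f_i+f_{i+1})-\frac18m_i$, and then
\begin{equation}\label{eq:sprime}
s'_{2i+1}=m_i,\qquad s'_{2i}=2s_i-\tfrac12(m_{i-1}+m_i).
\end{equation}

\begin{ex}
The harmonic mean scheme has $m_i=2s_is_{i+1}/(s_i+s_{i+1})$. If $s_{\pm1}=xs_0$ with $x<1$, then $s'_{\pm1}=xs'_0$ and $s_0'=2s_0/(1+x)$. The ratio never improves and $s^k_0\to\infty$, so the limit is not $\cC^2$. To remove such a peak, the rule has to see it and raise $m_{-1}$ and $m_0$. The rule $B_2$ below does this.
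\end{ex}

Fix a smooth odd function $g$ with $0<g'\leq\frac14$ and $g'(0)=\frac14$. Until section \ref{sec:poly} the reader may take $g(x)=x/4$.

\begin{defi}\label{def:B}
Let $\kappa=3/16$. The \emph{basic schemes} $B_1$ and $B_2$ have the insertion rules
\begin{align*}
(B_1f)_{2i+1}&=\frac{f_i+f_{i+1}}2-\frac{s_it_i}{2}, & t_i&=g(q_{i-1}+q_i),\\
(B_2f)_{2i+1}&=\frac{f_i+f_{i+1}}2-\frac14\,\frac{s_is_{i+1}}{s_i+s_{i+1}}\,(1+e_i), & e_i&=\kappa(q_{i-1}-q_{i+1}).
\end{align*}
\end{defi}

The scheme $B_r$ uses $2r+2$ points and commutes with reversal of the sequence $s$. For $B_1$ we have
\begin{equation}\label{eq:B1}
s'_{2i}=(1-t_i)s_i,\qquad s'_{2i+1}=(1+t_i)s_i .
\end{equation}
For $B_2$, \eqref{eq:sprime} becomes
\begin{equation}\label{eq:B2}
s'_{2i}=c_is_i,\qquad s'_{2i+1}=a_is_i=b_is_{i+1},
\end{equation}
where
\begin{equation}\label{eq:abc}
a_i=(1+q_i)(1+e_i),\quad b_i=(1-q_i)(1+e_i),\quad c_i=2-\tfrac12(a_i+b_{i-1}).
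\end{equation}
Note that $|e_i|\leq\frac38$, so $0<a_i,b_i<\frac{11}4$. In both cases $u'$ is a function of $u$, which we write as $u'=R_ru$.

Next, fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,1]$, $\psi=1$ on $[2,\infty)$ and $\psi'\leq2$. For $\eps>0$ put
\[
\chi(\omega)=\psi\big(\eps\log(1/\omega)\big),\qquad\chi(0)=1,\qquad\delta=e^{-1/\eps}.
\]
Then $\chi=0$ on $[\delta,\infty)$, $\chi=1$ on $[0,\delta^2]$, and
\begin{equation}\label{eq:slow}
|\chi(\omega)-\chi(\rho)|\leq2\eps\,|\log(\omega/\rho)|,\qquad\omega,\rho>0 .
\end{equation}

\begin{defi}\label{def:S}
Let $N\geq r+1$. Let $\omega_i$ be the Euclidean norm of the vector of those $u_l$ that depend only on $f_{i-N+1},\dots,f_{i+N}$, and let $\theta_i=\chi(\omega_i)$. The scheme $S=S_{r,N,\eps}$ has the insertion rule
\[
(Sf)_{2i+1}=(1-\theta_i)(B_rf)_{2i+1}+\theta_i(T_Nf)_{2i+1}.
\]
\end{defi}

Three comments on this definition are in order.

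1. $S$ is a stationary $2N$-point scheme, and its rule is $\cC^\infty$ on strictly $r$-monotone data. It commutes with positive scalings and with the addition of polynomials of degree less than $r$.

2. The difference between the two rules, divided by $s_i$, is a smooth function of the $u_l$ that enter $\omega_i$. It vanishes at the origin, because both rules reproduce polynomials of degree $r$. Hence
\begin{equation}\label{eq:close}
|(T_Nf)_{2i+1}-(B_rf)_{2i+1}|\leq C\omega_is_i\qquad\text{if }\omega_i\leq1 .
\end{equation}

3. Switching abruptly between two contractive operators need not give a contraction. Property \eqref{eq:slow} is what removes this difficulty.

From now on, constants $C$ may depend on $r$, $N$ and $g$. They never depend on $\eps$, and they depend on the data only where this is stated.

\section{Shape preservation and decay of the ratios}\label{sec:shape}

The first lemma shows that $B_r$ never increases $\nm u$, and that equality requires ratios of extreme size with alternating signs.

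\begin{lem}\label{lem:one}
$B_r$ preserves strict $r$-monotonicity. Moreover, there is $c_0\in(0,1)$, with $c_0=1/24$ if $r=2$, for which the following holds. Let $\nm u\leq\Lambda$, $Q=\tanh(\Lambda/2)$, $\sigma=\pm1$ and
\[
D_i^\sigma=(Q-\sigma q_i)+(Q+\sigma q_{i-1})+(Q+\sigma q_{i+1}).
\]
Then, for $j\in\{2i,2i+1\}$,
\begin{enumerate}
\item[(a)] $\sigma u'_j\leq\Lambda-c_0D_i^\sigma$;
\item[(b)] if $\sigma q_i\leq0$, then $\sigma q'_j\leq(1-c_0)Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Denote the three terms of $D=D_i^\sigma$, in the order written, by $X,Y,Z\in[0,2Q]$. Each $s'_j$ involves finitely many $q_l$, so it suffices to prove positivity for bounded $u$.

\emph{The case $r=1$.} Since $|t_l|\leq Q/2$, positivity follows from \eqref{eq:B1}. We have $q'_{2i}=t_i$, which gives (b) for $j=2i$. Also
\[
|u'_{2i}|\leq2\artanh(Q/2)\leq\Lambda/2\leq\Lambda-Q\leq\Lambda-D/6 .
\]
For $j=2i+1$ we may assume $\sigma=1$, by reversal. Here
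\[
u'_{2i+1}=u_i+\log(1-t_{i+1})-\log(1+t_i).
\]
If $q_i\leq0$, this is at most $2\artanh(Q/2)$, which gives (b).

For (a), note that $t_i=g(Y-X)\geq g(Y)-X/4$ and $t_{i+1}=g(Z-X)\geq g(Z)-X/4$. On $[-\frac12,\frac12]$ the derivative of $\log(1+t)$ lies in $[\frac23,2]$, and $u_i\leq\Lambda-2X$. Therefore
\[
u'_{2i+1}\leq\Lambda-X-\tfrac23\big(g(Y)+g(Z)\big).
\]
Thus $c_0=\frac23\min_{[0,2]}g'$ works.

\emph{The case $r=2$.} By reversal it suffices to treat $j=2i$. Write $a=a_i$, $b=b_{i-1}$ and $c=c_i$, so that $s'_{2i+1}/s'_{2i}=a/c$. Note that $c<2$ and $a+c<4$. Put $P=1-Q$, so that $e^\Lambda=(1+Q)/P$.

Let $\sigma=1$. Then
\[
1+q_i=1+Q-X,\quad 1-q_{i-1}=1+Q-Y,\quad e_i=\kappa(Y-Z),\quad e_{i-1}\leq\kappa X .
\]
Using $(1+q_i)Z\geq Z-2X$, we obtain
\begin{align*}
a&\leq1+Q-(1-2\kappa)X+\kappa(1+Q)Y-\kappa Z,\\
b&\leq1+Q-Y+\kappa(1+Q)X .
\end{align*}
Set $G_+=2\big((1+Q)c-Pa\big)=4(1+Q)-(3-Q)a-(1+Q)b$. The constant terms cancel, and
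\begin{align*}
G_+&\geq\big[(3-Q)(1-2\kappa)-\kappa(1+Q)^2\big]X\\
&\qquad+(1+Q)\big[1-\kappa(3-Q)\big]Y+\kappa(3-Q)Z\\
&\geq\tfrac12X+\tfrac7{16}Y+\tfrac38Z\geq\tfrac38D .
\end{align*}
In particular $c>0$, so strict convexity is preserved. Furthermore,
\[
e^{u'_{2i}-\Lambda}=1-\frac{G_+}{2(1+Q)c}\leq1-\frac{3D}{64},\qquad
Q-q'_{2i}=\frac{G_+}{2(a+c)}\geq\frac{3X}{64}.
\]
These give (a) and (b), since $X\geq Q$ when $q_i\leq0$.

Let $\sigma=-1$. Now $a=(P+X)\big(1+\kappa(Z-Y)\big)$ and $b\geq(P+Y)(1-\kappa X)$. Set $G_-=2\big((1+Q)a-Pc\big)=(3+Q)a+Pb-4P$. Since $P(P+Y)\leq P(1+Q)\leq1$ and $Y\leq2$,
\begin{align*}
G_-&\geq\big[(3+Q)(1-\kappa Y)-\kappa P(P+Y)\big]X\\
&\qquad+\big[1-\kappa(3+Q)\big]PY+\kappa(3+Q)(P+X)Z\\
&\geq\tfrac32X+\tfrac14PY+\tfrac12(P+X)Z\geq\tfrac14(P+X)D .
\end{align*}
The last step uses $(P+X)X\leq2X$ and $XY\leq2X$. As $a\leq\frac{11}8(P+X)$,
\[
e^{-u'_{2i}-\Lambda}=1-\frac{G_-}{2(1+Q)a}\leq1-\frac D{22},\qquad
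Q+q'_{2i}=\frac{G_-}{2(a+c)}\geq\frac{3X}{16}.
\]
Hence (a) and (b) hold with $c_0=1/24$.
\end{proof}

Part (b) destroys the alternating patterns, so a second step gives a strict decrease. We need this in a form that allows errors.

\begin{lem}\label{lem:two}
Let $(u^k)_{k\geq0}$ be elements of $l_\infty(\Z)$ such that
\[
\eta:=\limsup_{k\to\infty}\nm{u^{k+1}-R_ru^k}<c_0^2/6 .
\]
Then $\limsup_{k\to\infty}\nm{u^k}\leq7\eta/c_0^2$.
\end{lem}

\begin{proof}
Fix $\eta_1\in(\eta,c_0^2/6)$, and let $k$ be so large that all errors from step $k$ on are at most $\eta_1$. Put $\Lambda=\nm{u^k}$ and $Q=\tanh(\Lambda/2)$. By Lemma \ref{lem:one}(a), $\nm{u^{k+1}}\leq\Lambda_1:=\Lambda+\eta_1$. Let $Q_1=\tanh(\Lambda_1/2)\geq Q$.

For each $i$ choose $\sigma_i$ with $\sigma_iq_i^k\leq0$. By Lemma \ref{lem:one}(b),
\[
Q_1-\sigma_iq_l^{k+1}\geq c_0Q-\eta_1/2,\qquad l\in\{2i,2i+1\}.
\]
Take $l\in\{2i,2i+1\}$, and form $D_l^\sigma$ from $q^{k+1}$ and $Q_1$. If $\sigma=\sigma_i$, its first term is at least $c_0Q-\eta_1/2$. If $\sigma=-\sigma_i$, the same bound holds for the term that belongs to the other index of $\{2i,2i+1\}$. A second application of (a) gives
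\[
\nm{u^{k+2}}\leq H(\nm{u^k}),\qquad H(x)=x-c_0^2\tanh(x/2)+3\eta_1 .
\]
The function $H$ is increasing and $H(x)-x$ is decreasing. So the iterates of $H$ converge to its fixed point, which is $2\artanh(3\eta_1/c_0^2)\leq7\eta_1/c_0^2$. Now let $\eta_1$ decrease to $\eta$.
\end{proof}

\begin{prop}\label{prop:shape}
For small $\eps$, the scheme $S$ preserves strict $r$-monotonicity. If $u^0$ is bounded, then every $u^k$ is bounded and $\limsup_k\nm{u^k}\leq C\delta$.
\end{prop}

\begin{proof}
The schemes $S$ and $B_r$ can differ on the edge $(i,i+1)$ only if $\omega_i<\delta$. By \eqref{eq:close}, the difference is then at most $C\delta s_i$. It affects $s'_{2i}$ and $s'_{2i+1}$, and also $s'_{2i+2}$ if $r=2$.

The values that $B_r$ gives to these entries are at least $s_i/4$. For $r=1$ this is clear from \eqref{eq:B1}. For $r=2$ we have $|q_{i-1}|,|q_i|,|q_{i+1}|\leq\delta$, so $a_i\geq\frac12$, $s_{i+1}\geq\frac12s_i$ and
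\begin{equation}\label{eq:chalf}
c_i,\,c_{i+1}\geq2-\tfrac{11}8(1+\delta)\geq\tfrac12 .
\end{equation}
Each $s'_j$ is affected by at most two edges. Hence it differs from the value given by $B_r$ by a factor $1+O(\delta)$, uniformly in the data. This proves that $s'>0$ and $\nm{u'-R_ru}\leq C\delta$. The rest follows from Lemmas \ref{lem:one} and \ref{lem:two}.
\end{proof}

\begin{rmk}
The correction of $B_1$ to the midpoint is $O(s_i)$, and that of $B_2$ is $O(\min\{s_i,s_{i+1}\})$. The term added to $B_r$ in $S$ is at most $C\delta$ times the smallest $s_l$ in the stencil. So both rules extend continuously to data with $s\geq0$, and the extensions preserve that inequality. Smoothness cannot be required for all such data: the only convex interpolant of $f_i=|i|$ is $|x|$.
\end{rmk}

\section{Smoothness}\label{sec:smooth}

We now study the schemes for small $u$. Suppose first that all weights $\theta_i$ are replaced by one number $\vt\in[0,1]$. It is shown in the Appendix that then $u'=L_{r,\vt}u+O(\nm u^2)$, uniformly in $\vt$. By \eqref{eq:close}, restoring the true weights changes the new value on the edge $(i,i+1)$ by at most $C|\theta_i-\vt|\,\omega_is_i$. Hence there are $\rho_0,A>0$, independent of $\eps$, such that $\nm u\leq\rho_0$ implies
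\begin{gather}
\nm{u'-L_{r,\vt}u}\leq A\nm u^2+A\sup_i|\chi(\omega_i)-\vt|\,\omega_i\qquad\text{for all }\vt\in[0,1],\label{eq:frozen}\\
|s'_j/s_{\lfloor j/2\rfloor}-1|\leq A\nm u .\label{eq:growth}
\end{gather}
The next lemma is stated abstractly because it will be used again for polygons.

\begin{lem}\label{lem:slow}
Let $L_\vt$, $\vt\in[0,1]$, be linear operators on a normed space, with $\nm{L_\vt}\leq A$ and $\nm{L_\vt^K}\leq\frac14$ for some $A\geq1$ and $K\geq1$. Let $(w^k)$ be a sequence in this space. Assume that, whenever $\nm{w^k}\leq\rho_0$, there are numbers $0\leq\omega_i^k\leq A\nm{w^k}$ with
\[
\nm{w^{k+1}-L_\vt w^k}\leq A\nm{w^k}^2+A\sup_i|\chi(\omega^k_i)-\vt|\,\omega^k_i\qquad\text{for all }\vt\in[0,1].
\]
Then there are $\rho_1,\eps_1,C>0$, depending only on $A,K,\rho_0$, such that for $\eps\leq\eps_1$
\[
\nm{w^k}\leq\rho_1\quad\Longrightarrow\quad\nm{w^{k+j}}\leq C\,2^{-j/K}\nm{w^k}\quad\text{for all }j\geq0 .
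\]
\end{lem}

\begin{proof}
While the norm is at most $\rho_0$, one step multiplies it by at most $A_1=A+A\rho_0+A^2$. Take $\rho_1\leq\rho_0A_1^{-K}$, let $0<\rho=\nm{w^k}\leq\rho_1$, and choose $\vt=\chi(\rho)$.

During the next $K$ steps, each $\omega=\omega_i^{k+j}$ lies in $[0,AA_1^K\rho]$. The function $x|\log x|$ is bounded on $(0,AA_1^K]$, so \eqref{eq:slow} gives
\[
|\chi(\omega)-\vt|\,\omega\leq2\eps\rho\,\frac\omega\rho\Big|\log\frac\omega\rho\Big|\leq C\eps\rho .
\]
Thus each of these steps differs from $L_\vt$ by at most $C(\rho+\eps)\rho$. It follows that
\[
\nm{w^{k+K}}\leq\tfrac14\rho+C(\rho+\eps)\rho\leq\tfrac12\rho
\]
if $\rho_1$ and $\eps_1$ are small. Iterating this bound proves the lemma.
\end{proof}

By Lemma \ref{lem:lin} and \eqref{eq:frozen}, Lemma \ref{lem:slow} applies to $w^k=u^k$, after enlarging $A$ if necessary. We fix $\eps\leq\eps_1$ so small that Proposition \ref{prop:shape} holds with $C\delta<\rho_1$. This choice does not depend on the data.

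\begin{thm}\label{thm:main}
Let $r\in\{1,2\}$ and $N\geq r+1$. For all sufficiently small $\eps$, the scheme $S_{r,N,\eps}$ preserves strict $r$-monotonicity and converges for every strictly $r$-monotone $f^0$. For each compact interval $I$ there is a level $k_0$ such that the limit $F$ satisfies
\begin{equation}\label{eq:rep}
F(x)=\sum_if_i^{k_0}\,\Phi_N(2^{k_0}x-i),\qquad x\in I .
\end{equation}
In particular, $F\in\cC^\gamma$ for every $\gamma<\nu_N$. Moreover, $F^{(r)}>0$ everywhere.
\end{thm}

\begin{proof}
At all levels, the values in a bounded neighbourhood of $I$ depend on one finite block of initial data. We keep this block and continue $s^0$ by a constant on each side. Then $u^0$ is bounded, and $s^0$ lies between two positive constants.

By Proposition \ref{prop:shape}, $\nm{u^k}\leq\rho_1$ for some $k$. By Lemma \ref{lem:slow}, $\nm{u^k}$ then decays geometrically. So from some level $k_0$ on we have $\omega_i\leq\delta^2$ for all $i$, and $S$ acts as $T_N$. This proves convergence and \eqref{eq:rep}.

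By \eqref{eq:growth} and the geometric decay, the $s_i^k$ stay between two positive constants that depend on the data. Since $F\in\cC^r$, the scaled differences $s^k$ converge to $F^{(r)}$ on $I$. Hence $F^{(r)}>0$ on $I$.
\end{proof}

For second order smoothness no blending is needed.

\begin{thm}\label{thm:six}
The rational six-point scheme $B_2$ preserves strict convexity and converges for all strictly convex data. Its limits $F$ satisfy $F''>0$ and $F\in\cC^\gamma$ for every $\gamma<\nu_3=2.830\ldots$
\end{thm}

\begin{proof}
Localize as in the previous proof. Constants may now depend on the data. Lemma \ref{lem:two} with $\eta=0$ shows that $\nm{u^k}\to0$.

Let $2<\gamma<\gamma_1<\nu_3$. The sequences $T_3^kf$ are samples of a function whose $\cC^{\gamma_1}$ norm is at most $C\nm f$. Since $T_3$ is local and reproduces quadratics, it follows that $\nm{\nabla^3T_3^kf}\leq C2^{-k\gamma_1}\nm{\nabla^3f}$. Hence $\nm{L_{2,0}^K}\leq\frac12\,2^{-K(\gamma-2)}$ for some $K$. As $u^{k+K}=L_{2,0}^Ku^k+O(\nm{u^k}^2)$, we obtain $\nm{u^k}\leq C2^{-k(\gamma-2)}$.

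The bound \eqref{eq:growth} also holds for $B_2$, so the $s_i^k$ stay between two positive constants. By \eqref{eq:close} with $N=3$, the details $d^k=f^{k+1}-T_3f^k$ satisfy $\nm{d^k}\leq C2^{-k\gamma}$. Therefore
\[
F(x)=\sum_if_i^0\Phi_3(x-i)+\sum_{k\geq0}\sum_id_i^k\,\Phi_3(2^{k+1}x-i)
\]
converges in every H\"older norm of order less than $\gamma$. The function $F$ interpolates every $f^k$, and $F''>0$ follows as before.
\end{proof}

A four-point scheme that commutes with the addition of linear functions, with positive scalings and with reversal has $m_i=M(s_i,s_{i+1})$ in \eqref{eq:sprime}. Here $M$ is symmetric and positively homogeneous of degree one. No continuous rule of this kind can replace $B_2$.

\begin{prop}\label{prop:four}
Suppose that $M$ is continuous on $(0,\infty)^2$ and that the scheme preserves strict convexity. Then there are strictly convex data for which it has no $\cC^2$ limit with positive second derivative.
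\end{prop}

\begin{proof}
Take even data and put $x_k=s_1^k/s_0^k$. By \eqref{eq:sprime},
\[
x_{k+1}=\frac{M(1,x_k)}{2-M(1,x_k)},
\]
and the denominator is positive. Thus $x_{k+1}-x_k$ has the sign of $\Delta(x_k)$, where $\Delta(x)=M(1,x)-2x/(1+x)$. A $\cC^2$ limit with $F''(0)>0$ would force $x_k\to1$.

If $\Delta$ has a zero $x\neq1$, choose $x_0=x$, and $x_k$ is constant. Otherwise $\Delta$ has the same sign at all $x\neq1$, because it is continuous and $\Delta(1/x)=\Delta(x)/x$. Choose $x_0>1$ if this sign is positive, and $x_0<1$ if it is negative. Then $x_k$ moves away from $1$.
\end{proof}

\section{Stability and approximation order}\label{sec:approx}

Lemma \ref{lem:slow} provides a number $\rho_2>0$, depending on $\eps$, such that $\nm{u^k}<\rho_2$ implies that $S$ acts as $T_N$ from level $k$ on. Both properties below follow from this.

\begin{thm}\label{thm:approx}
Let $S$ be as in Theorem \ref{thm:main}.
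\begin{enumerate}
\item[(a)] Let $F\in\cC^{2N}(\R)$ have $F^{(r)}>0$, and let $F^{(r+1)}/F^{(r)}$ and $F^{(2N)}$ be bounded. If $f^0=F|_{h\Z}$, then $\nm{F-(S^\infty f^0)(\cdot/h)}=O(h^{2N})$ as $h\to0$.
\item[(b)] Let $I$ be a compact interval and $\gamma<\nu_N$. On strictly $r$-monotone data, $S^\infty f^0|_I\in\cC^\gamma(I)$ is a $\cC^\infty$ function of the finitely many values on which it depends. In particular, it is locally Lipschitz in these values.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The $s_i^0$ are integrals of $F^{(r)}$ against consecutive translates of a B-spline. Hence $\nm{u^0}\leq h\nm{F^{(r+1)}/F^{(r)}}<\rho_2$ for small $h$. Then $S^\infty f^0=T_N^\infty f^0$, and $T_N$ has approximation order $2N$.

(b) Localize as in Theorem \ref{thm:main}, and choose $k_0$ with $\nm{u^{k_0}}<\rho_2$. The nonzero entries of $u^{k_0}$ lie in a fixed finite range and depend continuously on the block of data. So \eqref{eq:rep} holds with the same $k_0$ for all nearby data. Its coefficients are smooth functions of the data.
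\end{proof}

\section{Convex polygons}\label{sec:poly}

Let $(P_i)_{i\in\Z}$ be a polygon in the complex plane. Denote its edges by $E_i=P_{i+1}-P_i\neq0$, their lengths by $\ell_i$, and its turning angles by $\varphi_i=\arg(E_i/E_{i-1})$. We call it \emph{locally strictly convex} if $0<\varphi_i<\pi$ for all $i$; the other orientation is obtained by reflection. In this section
\[
v_i=\log(\ell_{i+1}/\ell_i),\qquad u_i=\log(\varphi_{i+1}/\varphi_i),\qquad w=(\varphi,v,u),
\]
and $\nm w$ is the largest of the three supremum norms.

As in \cite{DH}, we describe the new point by angles. It is the apex of a triangle to the right of $E_i$, with angles $\alpha_i$ at $P_i$ and $\beta_i$ at $P_{i+1}$. Then
\begin{equation}\label{eq:geo}
\begin{aligned}
\varphi'_{2i}&=\varphi_i-\alpha_i-\beta_{i-1},&\qquad\varphi'_{2i+1}&=\alpha_i+\beta_i,\\
\ell'_{2i}&=\frac{\ell_i\sin\beta_i}{\sin(\alpha_i+\beta_i)},&\ell'_{2i+1}&=\frac{\ell_i\sin\alpha_i}{\sin(\alpha_i+\beta_i)} .
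\end{aligned}
\end{equation}
The idea is to refine the lengths by $B_1$ and the angles by $B_2$. To keep their interaction small, we take $\tau=10^{-5}$ and $g(x)=\tau\tanh(x/(4\tau))$. Define
\[
t_i=g\Big(\tanh\frac{v_{i-1}}2+\tanh\frac{v_i}2\Big),\qquad\tilde u_i=u_i+\log\frac{1+t_i}{1-t_i},
\]
so that $\nm t\leq\min\{\tau,\nm v/4\}$. Compute $a_i,b_i,c_i$ from \eqref{eq:abc} with $\tilde q_i=\tanh(\tilde u_i/2)$ in place of $q_i$.

\begin{defi}
The six-point scheme $B$ is given by $\alpha_i=a_i\varphi_i/4$ and $\beta_i=b_i\varphi_{i+1}/4$. For $N\geq3$, let $\omega_i$ be the Euclidean norm of the vector of those $\varphi_l,v_l,u_l$ that depend only on $P_{i-N+1},\dots,P_{i+N}$, and let $\theta_i=\chi(\omega_i)$. The scheme $G=G_{N,\eps}$ inserts the point
\[
(GP)_{2i+1}=(1-\theta_i)(BP)_{2i+1}+\theta_i(T_NP)_{2i+1}.
\]
\end{defi}

The scheme $G$ is a stationary $2N$-point scheme that commutes with similarities.

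\begin{thm}\label{thm:poly}
Let $N\geq3$ and let $\eps$ be sufficiently small. Then $G$ preserves local strict convexity and converges for every locally strictly convex polygon. The limit $\Gamma$ belongs to $\cC^\gamma$ for every $\gamma<\nu_N$, and $\det(\dot\Gamma,\ddot\Gamma)>0$. Thus $\Gamma$ is a regular curve with positive curvature. If the initial polygon is closed and strictly convex, so are all the refined polygons and the limit curve.
\end{thm}

\begin{proof}
\emph{One step of $B$.} Since $a_i/b_i=e^{\tilde u_i}$, we have $\alpha_i/\beta_i=(1+t_i)/(1-t_i)$. Also $\alpha_i+\beta_i\leq\frac{11}{16}\max\{\varphi_i,\varphi_{i+1}\}$, so the triangle exists. By \eqref{eq:geo},
\begin{equation}\label{eq:phi}
\varphi'_{2i}=\frac{c_i\varphi_i}2,\qquad\varphi'_{2i+1}=\frac{a_i\varphi_i}{2(1+t_i)}=\frac{b_i\varphi_{i+1}}{2(1-t_i)} .
\end{equation}
Lemma \ref{lem:one}, applied to a sequence with logarithmic ratios $\tilde u$, gives $c_i>0$. So the new angles lie in $(0,\pi)$. Comparing \eqref{eq:phi} with \eqref{eq:B2} gives $\nm{u'-R_2\tilde u}\leq2\nm t$. Since $\alpha_i+\beta_i\leq\frac{11}{16}\pi$, the new lengths are $\frac12(1\mp t_i)\ell_i\exp(O(\nm\varphi^2))$. Comparing with \eqref{eq:B1} gives $\nm{v'-R_1v}\leq C\nm\varphi^2$.

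\emph{One step of $G$.} For small $\omega_i$, write the new point as
\begin{equation}\label{eq:xy}
P'_{2i+1}=P_i+(x_i-\imath\varphi_iy_i)E_i,\qquad x_i,y_i\in\R .
\end{equation}
The following two facts are checked in the Appendix. For both $B$ and $T_N$, the pair $(x_i,y_i)$ is a smooth function of the variables that enter $\omega_i$, with value $(\frac12,\frac18)$ at the origin. The quotients
\begin{equation}\label{eq:quot}
\alpha_i/\varphi_i,\quad\beta_i/\varphi_i,\quad\ell'_{2i}/\ell_i,\quad\ell'_{2i+1}/\ell_i
\end{equation}
are smooth positive functions of $(\varphi_i,x_i,y_i)$ near $(0,\frac12,\frac18)$. Consequently, changing the weight from $\vt$ to $\theta_i$ changes each quotient by $O(|\theta_i-\vt|\,\omega_i)$.

If $\theta_i>0$, then $\omega_i<\delta$. In that case $\tilde q_{i-1},\tilde q_i,\tilde q_{i+1}$ are $O(\delta)$, and $c_i,c_{i+1}\geq\frac12$ as in \eqref{eq:chalf}. So every length and every turning angle produced by $G$ differs from the one produced by $B$ by a factor $1+O(\delta)$. Hence $G$ preserves local strict convexity, and
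\begin{equation}\label{eq:pert}
\nm{\tilde u'-R_2\tilde u}\leq2\nm t+3\nm{t'}+C\delta,\qquad\nm{v'-R_1v}\leq C\nm\varphi^2+C\delta .
\end{equation}

\emph{The invariants become small.} By locality we may assume that $\ell^0$ and $\varphi^0$ are constant on each side of a finite block. By \eqref{eq:pert} and Lemma \ref{lem:one}, all $\tilde u^k$ and $v^k$ are then bounded. For small $\delta$, the first error in \eqref{eq:pert} is at most $5\tau+C\delta<1/(6\cdot24^2)$. Lemma \ref{lem:two} gives $\limsup_k\nm{\tilde u^k}\leq7/6$.

So, for large $k$, we have $|\tilde q_i|\leq\frac35$. This implies $a_i,b_i\geq\frac14$ and $c_i/2\leq\frac78$. It follows that $\nm{\varphi^{k+1}}\leq\frac78(1+C\delta)\nm{\varphi^k}$, and thus $\nm{\varphi^k}\to0$.

Lemma \ref{lem:two} and the second bound in \eqref{eq:pert} now give $\limsup_k\nm{v^k}\leq C\delta$. The same bound follows for $t^k$. A last application of Lemma \ref{lem:two} to the first bound in \eqref{eq:pert} gives $\limsup_k\nm{\tilde u^k}\leq C\delta$. Altogether,
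\[
\limsup_{k\to\infty}\nm{w^k}\leq C\delta .
\]

\emph{The invariants tend to zero.} If all weights equal $\vt$, then $w'=L_\vt w+O(\nm w^2)$. By the Appendix, $L_\vt$ is block lower triangular in the variables $(\varphi,v,u)$. Its diagonal blocks are the map $\varphi'_j=\frac12\varphi_{\lfloor j/2\rfloor}$, the operator $L_{1,\vt}$ and the operator $L_{2,\vt}$, and its other blocks are uniformly bounded. Lemma \ref{lem:lin} gives $\nm{L_\vt^k}\leq Ck^2(3/4)^k$ for $k\geq1$, uniformly in $\vt$.

Together with the dependence of \eqref{eq:quot} on the weights, this verifies the hypotheses of Lemma \ref{lem:slow}, with constants independent of $\eps$. Choose $\eps\leq\eps_1$ such that $C\delta<\rho_1$. Then $\nm{w^k}$ decays geometrically, and $G$ acts as $T_N$ from some level on. This proves convergence and the stated regularity.

\emph{The limit curve.} Both $2\ell'_j/\ell_{\lfloor j/2\rfloor}$ and $2\varphi'_j/\varphi_{\lfloor j/2\rfloor}$ equal $1+O(\nm w)$. Hence $2^k\ell_i^k$ and $2^k\varphi_i^k$ stay between positive constants that depend on the data. Since $\Gamma\in\cC^2$, letting $2^{-k}i\to x$ gives
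\[
\det\big(\dot\Gamma(x),\ddot\Gamma(x)\big)=\lim_{k\to\infty}8^k\ell^k_{i-1}\ell^k_i\sin\varphi_i^k>0 .
\]
For a closed polygon, \eqref{eq:geo} preserves the sum of the turning angles. If this sum is $2\pi$, then all the refined polygons are strictly convex. In that case $\Gamma$ is a closed curve with positive curvature and rotation index one, so it is strictly convex.
\end{proof}

\section{Conclusions}\label{sec:concl}

For strictly monotone or strictly convex data, shape preservation costs nothing in stencil width, regularity or approximation order. The Deslauriers--Dubuc scheme $T_N$ can be matched for $N\geq2$ in the monotone case, and for $N\geq3$ in the convex case. Its regularity can also be matched for convex polygons.

There is no analogue for differences of order $r\geq3$. Every interpolatory refinement satisfies $\nabla^rf_i=\sum_{j=0}^r\binom rj\nabla^rf'_{2i+j}$. For $r\geq3$, each difference on the right also occurs in the formula for $i-1$ or for $i+1$. So $\nabla^rf'\geq0$ forces $\nabla^rf_i\leq2^r(\nabla^rf_{i-1}+\nabla^rf_{i+1})$, which fails for some data with $\nabla^rf>0$.

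The scheme $B_2$ is fully explicit. The higher order schemes contain a small parameter, and we have not tried to find practical values of $\eps$ or $\tau$. The level from which they act linearly depends on the data. Smoothness near flat pieces and the treatment of inflections remain to be studied.

\appendix
\section{Linearizations}

\subsection*{Functional data}
By homogeneity we may normalize $s_i=1$. The neighbouring values are then $s_l=1+O(\nm u)$. Up to terms $O(\nm u^2)$, we have $u_l=\nabla s_l$ and $q_l=\frac12\nabla s_l$. To the same accuracy,
\begin{align*}
s_it_i&=\tfrac18(s_{i+1}-s_{i-1})&&\text{for }B_1,\\
m_i&=\tfrac12(s_i+s_{i+1})-\tfrac3{32}(s_{i-1}-s_i-s_{i+1}+s_{i+2})&&\text{for }B_2 .
\end{align*}
These are the insertion rules with weights $\frac1{16}(-1,9,9,-1)$ and $\frac1{256}(3,-25,150,150,-25,3)$, that is, $T_2$ and $T_3$. So the blend with constant weight $\vt$ agrees with $T_{r,\vt}$ up to $O(\nm u^2)$. Taking differences of $\log s'$ gives $u'=L_{r,\vt}u+O(\nm u^2)$, uniformly in $\vt$.

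\subsection*{Polygons}
We treat $\varphi,v,u$ as independent variables, and express every quotient of turning angles through $u$. For $B$, the coordinates in \eqref{eq:xy} are
\[
x_i=\frac{\cos\alpha_i\sin\beta_i}{\sin(\alpha_i+\beta_i)},\qquad
y_i=\frac{\sin\alpha_i}{\varphi_i}\,\frac{\sin\beta_i}{\sin(\alpha_i+\beta_i)},
\]
with $\alpha_i=a_i\varphi_i/4$ and $\beta_i=b_ie^{u_i}\varphi_i/4$. They extend smoothly to $\varphi_i=0$. There $x_i=(1-t_i)/2$ and $y_i=a_i(1-t_i)/8$.

For $T_N$, write $(T_NP)_{2i+1}-P_i=\sum_{|l|<N}\lambda_lE_{i+l}$. Reproduction of quadratics gives $\sum_l\lambda_l=\frac12$ and $\sum_ll\lambda_l=-\frac18$. Let $\varphi_iU_l$ be the signed sum of the turning angles from $E_i$ to $E_{i+l}$. Then $U_l$ is a smooth function of $u$, equal to $l$ at $u=0$, and
\[
x_i=\sum_l\lambda_l\frac{\ell_{i+l}}{\ell_i}\cos(\varphi_iU_l),\qquad
y_i=-\sum_l\lambda_l\frac{\ell_{i+l}}{\ell_i}\,\frac{\sin(\varphi_iU_l)}{\varphi_i}.
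\]
Both pairs are therefore smooth, and both equal $(\frac12,\frac18)$ at the origin.

The quotients \eqref{eq:quot} are
\[
\frac1{\varphi_i}\arctan\frac{\varphi_iy_i}{x_i},\quad
\frac1{\varphi_i}\arctan\frac{\varphi_iy_i}{1-x_i},\quad
|x_i-\imath\varphi_iy_i|,\quad|1-x_i+\imath\varphi_iy_i| .
\]
They are smooth near $(0,\frac12,\frac18)$, where they take the values $\frac14,\frac14,\frac12,\frac12$. Now give all weights the value $\vt$. By \eqref{eq:geo}, $v'$ and $u'$ are smooth local functions of $w$ that vanish at the origin. The blocks of $L_\vt$ are found as follows.

First, $\varphi'_j=\frac12\varphi_{\lfloor j/2\rfloor}+O(\nm w^2)$.

Second, at $\varphi=0$ we have $\ell'_{2i}=x_i\ell_i$ and $\ell'_{2i+1}=(1-x_i)\ell_i$, and $x_i$ does not involve $u$. These are the formulas of the blend of $B_1$ and $T_N$, with $s=\ell$ and $s'=2\ell'$. Hence $\partial v'/\partial u=0$ and $\partial v'/\partial v=L_{1,\vt}$ at the origin.

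Third, at $\varphi=0$ and $v=0$ we have $x_i=\frac12$ and $\alpha_i/\varphi_i=\beta_i/\varphi_i=2y_i$. Here $8y_i$ equals $a_i$ for $B$ and $-8\sum_l\lambda_lU_l$ for $T_N$. In both cases this is the quotient $m_i/s_i$ of the corresponding functional rule, for convex data with logarithmic ratios $u$. So \eqref{eq:geo} reduces to \eqref{eq:sprime}, with $s=\varphi$ and $s'=2\varphi'$. Hence $\partial u'/\partial u=L_{2,\vt}$ at the origin.

\end{document}
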